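# Heisenberg scaling of a BEC double-well accelerometer at the self-trapping threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate released in one well of a double-well trap can measure accelerations, but the available analytical description of this device requires weak interactions and small tilts. Within the two-state model, we determine its ultimate sensitivity for large atom number $N$ at arbitrary interaction strength and tilt, apart from an isolated cusp point. Away from the self-trapping threshold, the long-time quantum Fisher information has shot-noise scaling. On the threshold it grows as $N^2t^2/\ln^2N$, with an explicit prefactor whose maximum is $\pi^2$. This improves on the $N^{1.75}t^2$ law previously reported for the same model. We then prove that, at times of order $\ln N$, the self-trapped and tunneling parts of the state interfere with full contrast. Counting the atoms in one well therefore measures the acceleration with an error proportional to $1/N$. The trap stays static, the initial state is unentangled, and a detection error of $o(\sqrt N)$ atoms is tolerated.

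## I. INTRODUCTION

A Bose-Einstein condensate (BEC) in a double-well trap is one of the simplest trapped-atom accelerometers. All $N$ atoms are loaded into one well, they tunnel for a time $t$, and the populations are counted.

Korshynska and Ulbricht [1] described this device analytically, including the decoherence caused by collisions. They found a frequency shift proportional to the product of interaction strength and acceleration, and estimated a resolution from it. They left strong interactions and strong accelerations open. Self-trapping and the collapse of Josephson oscillations in those regimes have been studied in Refs. [2–7].

Double-well sensors can beat shot noise with entangled input states [8,9], which can be prepared near an unstable fixed point [10,11]. For the static trap and product state of Ref. [1], the best result known to us is due to Guan and Lewis-Swan [12]. They identified the self-trapping threshold as a favorable working point, reported a quantum Fisher information growing up to $N^{1.75}t^2$, and proposed a readout by time reversal. Ref. [13] quotes this scaling and reaches $N^2t^2$ with other, engineered spin interactions. A related use of the Fisher information as a diagnostic of the transition appears in Ref. [14].

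In the present paper we prove two results for the unmodified device. The first is the sharp large-$N$ law for its quantum Fisher information, whose exponent on the threshold is 2. The second is that atom counting attains Heisenberg scaling without time reversal. The mechanism behind both is that the quantum spread of the energy, which causes collisional decoherence, splits the state across the classical separatrix.

Our proofs build on hypervirial identities [15] and the discrete WKB method [16]. The splitting and reconstruction of wave packets on a figure-eight separatrix at logarithmic times was discussed by Paul [17].

Section II introduces the model and its classical orbits. Section III treats the time-averaged population imbalance, and Sec. IV derives the two results. Section V compares them with earlier work, and Sec. VI concludes. The estimates are proved in Appendices A–D.

## II. A BOSE GAS IN AN ACCELERATED DOUBLE-WELL

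### A. Two-state model

With $J_z=(N_L-N_R)/2$ and $J_x=(a_L^\dagger a_R+a_R^\dagger a_L)/2$, the Hamiltonian is

$$H=\Delta E\left[-J_x+\frac{\Lambda}{N}J_z^2+\Xi J_z\right].\tag{1}$$

Here $\Delta E$ is the tunnel splitting. Up to sign conventions, $\Lambda=2NV/\Delta E$ is the interaction parameter of Ref. [1]. The tilt is $\Xi=m_{\rm a}ad/\Delta E$ for atomic mass $m_{\rm a}$, well distance $d$ and axial acceleration $a$. We keep the full on-site interaction, including the terms dropped in the weak-coupling treatment.

Time is measured in units of $\hbar/\Delta E$. Put $\eta=2/N$ and $(X,Y,Z)=\eta(J_x,J_y,J_z)$, so that $[X,Y]=i\eta Z$ cyclically and $X^2+Y^2+Z^2=1+\eta$. The evolution is

$$U(t)=e^{-iht/\eta},\qquad h=v(Z)-X,\qquad v(z)=\tfrac12\Lambda z^2+\Xi z.\tag{2}$$

In the eigenbasis of $Z$, with eigenvalues $z_m=\eta m$,

$$(h\psi)_m=v(z_m)\psi_m-j_m\psi_{m+1}-j_{m-1}\psi_{m-1},\qquad j_m=\tfrac12\sqrt{(1-z_m)(1+z_m+\eta)}.\tag{3}$$

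We write $B(t)=U(-t)BU(t)$ and $\mathcal DB=(i/\eta)[h,B]$. Then

$$\mathcal DZ=-Y,\qquad \mathcal DY=Z+v'(Z)X-\tfrac{i}{2}\eta\Lambda Y.\tag{4}$$

The initial state $|L\rangle$ has all atoms in the left well, so $Z=1$ and the mean energy is $E_L=v(1)$. Complex conjugation combined with $(-1)^{N_R}$ maps $(\Lambda,\Xi)$ to $(-\Lambda,-\Xi)$, so we take $\Lambda\ge0$.

The quantum Fisher information for the tilt is [18]

$$\mathcal F=N^2\,\mathrm{Var}_{|L\rangle}\int_0^tZ(s)\,ds.\tag{5}$$

It limits the error after $M$ runs to $\delta\Xi\ge(M\mathcal F)^{-1/2}$. The shot-noise limit is $\mathcal F=Nt^2$, and the Heisenberg limit is $N^2t^2$.

Below, $C$ and $c$ are positive constants independent of $N$ and $t$. For vectors and operators, $O(\cdot)$ refers to the norm.

### B. Classical orbits and the self-trapping threshold

A classical orbit of energy $E$ obeys $\dot z=-y$ and $y^2=P_E(z)$. This polynomial and the mean imbalance of the orbit are

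$$P_E(z)=1-z^2-[v(z)-E]^2,\qquad \bar z(E)=\frac{\int z\,P_E^{-1/2}dz}{\int P_E^{-1/2}dz}.\tag{6}$$

The integrals run between the two largest real zeros of $P_E$, the turning points.

At $E=E_L$ we have $P_E=(1-z)^2(r^2-q^2)$, where $r=\sqrt{(1+z)/(1-z)}$ and $q=\Lambda(1+z)/2+\Xi$. Zeros at $z=\pm1$ are always simple. A multiple zero at $z=\zeta$ requires $q=r$ and $q'=r'$, which gives

$$\Lambda=\frac{2}{(1-\zeta)^{3/2}(1+\zeta)^{1/2}},\qquad \Xi=-\frac{\zeta(1+\zeta)^{1/2}}{(1-\zeta)^{3/2}}.\tag{7}$$

In that case $P_{E_L}=\frac14\Lambda^2(1-z)(z-\zeta)^2(z+1-2\zeta^2)$.

For $-\frac12<\zeta<1$, the orbit starting at $z=1$ runs into a saddle. We call this part of the curve (7) the *threshold*. Its end point $\zeta=-\frac12$ is a cusp, which we exclude. All other parameters are called *regular*, and for them both turning points are simple.

For parameters near a threshold point, let $z_s$ and $E_s$ be the position and energy of the saddle, and put $\mathcal E=E-E_s$. Dividing out the two simple outer zeros $z_\pm$ gives

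$$P_E=Q_E(z)\left[(z-z_s-O(\mathcal E))^2-\gamma\mathcal E+O(\mathcal E^2)\right],\qquad Q_E=\tfrac14\Lambda^2(z_+-z)(z-z_-).\tag{8}$$

The coefficients are analytic in $\mathcal E$. We have $\gamma>0$ because $\partial_EP_E=-2\sqrt{1-z_s^2}$ at the saddle. Orbits with $\mathcal E>0$ are therefore self-trapped, while orbits with $\mathcal E<0$ pass the saddle.

At the threshold point define

$$\lambda=\sqrt{Q(\zeta)},\qquad I_+=\int_\zeta^{z_+}Q^{-1/2}dz,\qquad I_-=\int_{z_-}^{\zeta}Q^{-1/2}dz,$$

so that $I_++I_-=2\pi/\Lambda$.

By Eq. (8), the denominator in Eq. (6) is $\ln(1/|\mathcal E|)/(2\lambda)+O(1)$ for $\mathcal E>0$. For $\mathcal E<0$ the logarithmic term is twice as large. The integral of $(z-z_s)P_E^{-1/2}$ tends to $I_+$ and to $I_+-I_-$, respectively. Hence

$$\bar z(E)-z_s=\frac{c_\pm+o(1)}{\ln(1/|\mathcal E|)}\qquad(\mathcal E\to0^\pm),\tag{9}$$

with $c_+=2\lambda I_+$ and $c_-=\lambda(I_+-I_-)$. Their difference is

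$$c_+-c_-=2\pi\lambda/\Lambda=\pi(1-\zeta)\sqrt{1+2\zeta}.\tag{10}$$

## III. ENERGY DISTRIBUTION AND TIME-AVERAGED IMBALANCE

### A. Energy distribution

Equation (3) gives $\|(h-E_L)|L\rangle\|=N^{-1/2}$ and $\|(h-E_L)^2|L\rangle\|\le C/N$. We also need the bound

$$\sup_x\left|\mathrm{Prob}\big(\sqrt N(h-E_L)\le x\big)-\Phi(x)\right|\le CN^{-1/8},\tag{11}$$

where $\Phi$ is the standard normal distribution function.

To prove it, identify $N_R$ with the number operator of an oscillator $\hat c$, and extend $h-E_L$ by zero to $N_R>N$. By Eq. (3), on any vector $\psi$ the operators $\sqrt N(h-E_L)$ and $-(\hat c+\hat c^\dagger)$ differ by at most $CN^{-1/2}\|(N_R+1)\psi\|$.

The second operator evolves the vacuum into a coherent state. Duhamel's formula then shows that the characteristic function of the first differs from $e^{-s^2/2}$ by at most $CN^{-1/2}(|s|+|s|^3)$. Esseen's smoothing inequality [19] bounds the left side of Eq. (11) by $C(N^{-1/2}S^3+1/S)$ for any $S\ge1$. We take $S=N^{1/8}$.

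### B. Time average

We distinguish two cases.

* **Regular case.** The parameters are fixed and regular. The energy window $W$ is a small fixed interval around $E_L$, and $\delta_N=1/N$.
* **Threshold case.** The parameters tend to a threshold point $\zeta$, with $\sqrt N(E_L-E_s)\to\mu\in\mathbb R$. Here $W=\{N^{-5/8}\le|\mathcal E|\le N^{-3/8}\}$ and $\delta_N=N^{-1/16}$.

Outside $W$ we set $\bar z$ equal to $\bar z(E_L)$ or $z_s$, respectively. Appendix B proves that, for $0<t\le\exp(N^{1/20})$,

$$\frac1t\int_0^tZ(s)|L\rangle\,ds=\bar z(h)|L\rangle+O\!\left(\frac1t+\delta_N\right).\tag{12}$$

This is an identity between vectors, so it controls fluctuations as well as mean values. Unlike the usual reduction of the generator to its diagonal part [12,13], it needs no lower bound on the level spacing. That spacing can be exponentially small here.

## IV. SENSITIVITY OF THE ACCELEROMETER

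### A. Ultimate sensitivity

**Result 1.** *Let $t\le\exp(N^{1/20})$. In the regular case,*

$$\sqrt{\mathcal F}=|\bar z'(E_L)|\sqrt N\,t+O(N+t).\tag{13}$$

*In the threshold case, if $t/\ln N\to\infty$,*

$$\mathcal F=\Big[4\Phi(\mu)\Phi(-\mu)\,\pi^2(1-\zeta)^2(1+2\zeta)+o(1)\Big]\frac{N^2t^2}{\ln^2N}.\tag{14}$$

*Proof.* Equations (5) and (12) give $\sqrt{\mathcal F}/(Nt)=\sqrt{\mathrm{Var}\,\bar z(h)}+O(1/t+\delta_N)$.

In the regular case, Taylor's theorem and the moment bounds of Sec. III A give

$$\bar z(h)|L\rangle=[\bar z(E_L)+\bar z'(E_L)(h-E_L)]|L\rangle+O(1/N).$$

This yields Eq. (13).

In the threshold case, Eq. (9) shows that $(\bar z-z_s)\ln N$ is uniformly bounded. As a function of $x=\sqrt N\mathcal E$, it converges to $2c_\pm$, locally uniformly for $\pm x>0$. By Eq. (11), $x$ becomes normal with mean $\mu$ and unit variance. The limiting variance is therefore $4(c_+-c_-)^2\Phi(\mu)\Phi(-\mu)$, and Eq. (10) gives Eq. (14). ∎

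The factor $(1-\zeta)^2(1+2\zeta)=1-3\zeta^2+2\zeta^3$ is largest at $\zeta=0$. The best working point is thus the symmetric trap with $\Lambda=2$, where

$$\mathcal F\simeq\pi^2N^2t^2/\ln^2N.$$

The interaction must be tuned to a relative accuracy of order $N^{-1/2}$, which is the size of Poissonian atom-number fluctuations.

### B. Readout by atom counting

We now fix $\Lambda=2$ and take $h$ at $\Xi=0$ as the reference, so that $E_L=E_s=1$ and $z_s=0$. Then

$$P_E=(z_+^2-z^2)(z^2-z_i^2),\qquad z_+^2=1+O(\mathcal E^2),\qquad z_i^2=2\mathcal E+O(\mathcal E^2).$$

The orbit starting at $z_+$ is a dn function for $\mathcal E>0$ and a cn function for $\mathcal E<0$. In both cases the squared complementary modulus is $2|\mathcal E|+O(\mathcal E^2)$. The classical expansions of these functions in solitary pulses [20] read

$$z(t;E)=\nu\sum_{n\in\mathbb Z}(\mathrm{sgn}\,\mathcal E)^n\,\mathrm{sech}\,\nu(t-nT),\tag{15}$$

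with $\nu=1+O(\mathcal E)$ and $T=\ln(8/|\mathcal E|)+O(|\mathcal E\ln|\mathcal E||)$.

Choose an even integer $k\ge2$ and a large $\tau_0$, and put

$$t=\tfrac k2\ln(64N)-\tau_0,\qquad \tau(x)=k\ln|x|-\tau_0,\qquad x=\sqrt N\mathcal E.\tag{16}$$

For $x$ in a compact set not containing zero, Eq. (15) gives

$$z(t;E)=\mathrm{sech}\,\tau(x)+O(N^{-1/2}\ln N),\qquad \int_0^tz\,ds=k\pi\mathbf 1_{x>0}-\frac\pi2+2\arctan e^{\tau(x)}+o(1).\tag{17}$$

Orbits with energies $x$ and $-x$ thus arrive at the same imbalance. Their integrals $\int z\,ds$, to which the tilt couples, differ by $k\pi$. They form the two arms of an interferometer.

**Result 2.** *Let $\Lambda=2$, let $k\ge2$ be even, and let $\Delta n=o(\sqrt N)$ be given. There are times $t_N=(k/2+o(1))\ln N$ and functions $\varphi_N$, both independent of the tilt, with the following property.*

*Let $\Xi=2\vartheta/(k\pi N)$ with $|\vartheta|\le\pi$. Let $n$ be the number of atoms in the right well at time $t_N$, recorded with an error of at most $\Delta n$. Then $\varphi_N(n)$ modulo $2\pi$ converges in distribution, uniformly in $\vartheta$, to the density*

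$$\frac{1+\cos(\varphi-\vartheta)}{2\pi}.\tag{18}$$

The proof is given in Appendices C and D. It shows that the counting histogram has full-contrast fringes with a period of order $\sqrt N$ atoms, which the tilt displaces.

The Fisher information of the density (18) for $\vartheta$ is $\int(1-\cos\varphi)\,d\varphi/2\pi=1$. Taking first $N$ and then the number of runs $M$ large, the attainable error is

$$\delta\Xi\simeq\frac{2}{k\pi N\sqrt M}\simeq\frac{\ln N}{\pi Nt\sqrt M}.\tag{19}$$

Appendix C also shows that the state approaches $e^{-i\vartheta}\psi^++\psi^-$, where $\psi^\pm$ are orthogonal and have equal norm. This family has quantum Fisher information 1. Counting is therefore an optimal measurement in the limit.

## V. COMPARISON WITH EARLIER RESULTS

The threshold requires $\Lambda>8/(3\sqrt3)$, so the regime $|\Lambda|\lesssim1$ of Ref. [1] is regular. By Eq. (13), $\mathcal F=O(N^2+Nt^2)$ there, whatever the measurement. For $t\gg\ln N$ this is negligible compared with Eq. (14). As a check, $\Lambda=0$ gives $\bar z=\Xi E/(1+\Xi^2)$, and Eq. (13) reproduces the independent-atom value $Nt^2\Xi^2/(1+\Xi^2)^2$.

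Equation (14) exceeds the scaling of Ref. [12] by a factor of order $N^{1/4}/\ln^2N$. The two are compatible over a limited range of $N$, where the logarithm imitates an exponent somewhat below 2. Result 1 does not address the limit $t\to\infty$ at fixed $N$.

For orientation, take the $^{39}$K trap of Ref. [1], with $N=10^4$, $d\approx11\,\mu$m and $\hbar/\Delta E=0.14$ s. The value $\Lambda=2$ corresponds to a scattering length of about $0.3$ Bohr radii. For $k=2$ the time (16) is below 2 s, and Eq. (19) gives

$$\sqrt M\,\delta a\approx3\times10^{-8}\ \mathrm{m/s^2}\approx3\times10^{-9}a_\oplus,$$

where $a_\oplus=9.81\ \mathrm{m/s^2}$. This is more than twenty times below the shot-noise limit for the same duration.

Ref. [1] estimates $5\times10^{-4}a_\oplus$ for this trap and $10^{-6}a_\oplus$ for a deeper one. Those figures assume a 1% period measurement, whereas ours contains quantum noise only. Our figure is an evaluation of the limiting formula, and the proof gives no numerical error bound at $N=10^4$.

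## VI. CONCLUSIONS

We have determined the large-$N$ sensitivity of the double-well accelerometer beyond weak interactions and small tilts. At long times it has shot-noise scaling for regular parameters. On the self-trapping threshold it is within one logarithm of the Heisenberg limit, and the prefactor is optimal for the symmetric trap. In that trap, a coarse population measurement reaches an error of order $1/N$ after a time of order $\ln N$.

These results concern the closed two-state model, and atom loss and higher modes are not included. Result 2 assumes a fixed $N$ and has an unambiguous range $|\Xi|<2/(kN)$. Whether counting remains optimal at general long times is open.

## Appendix A: Operators associated with classical orbits

### 1. Energy bands

In the threshold case, a *band* is an interval $I=\{\rho^2\le\pm\mathcal E<\kappa\rho^2\}$ with $\kappa$ fixed and $N^{-5/8}\le\rho^2\le N^{-3/8}$. In particular $\eta\le C\rho^3$. Let $\Pi$ be its spectral projector, and let $\Pi_n$ project on the eigenvector with energy $E_n$. Put

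$$\ell(z)=\sqrt{(z-z_s)^2+\rho^2}.$$

For $\mathcal E>0$, Eq. (8) gives a constant $b>0$ such that $P_E\le-b\rho^2$ on the *barrier* $|z-z_s|\le4b\rho$. Let $\chi$ rise smoothly from 0 at $z_s+2b\rho$ to 1 at $z_s+3b\rho$, with $|\chi^{(l)}|\le C\rho^{-l}$. Put $\Gamma=[z_s+b\rho,1+c]$.

For $\mathcal E<0$, put $\chi=1$ and $\Gamma=[-1-c,1+c]$.

The regular case is treated like $\mathcal E>0$. There $I=W$, $\rho=1$, and $z_s$ is a point slightly below the lower turning point.

Let $\Omega$ consist of the complex pairs $(z,E)$ with $|z-z'|<c\ell(z')$ and $|E-E'|<c\rho^2$ for some $z'\in\Gamma$, $E'\in I$. For small $c$, Eq. (8) shows that the only zeros of $P_E$ in $\Omega$ are the two turning points. Outside small discs around them, with radii proportional to $\ell$, the modulus $|P_E|$ is comparable to $\ell^2$.

### 2. Decay in the barrier

In the barrier, $(v-E)^2\ge1-z^2+b\rho^2$, while $(j_m+j_{m-1})^2\le1-z_m^2+\eta$. By Eq. (3), a normalized eigenvector $u$ with energy in $I$ satisfies

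$$|u_m|\le(1-c\rho^2)\max|u_{m\pm1}|$$

there. Iterating over a number of sites of order $\rho/\eta$ gives

$$|u_m|\le\delta_b:=C\exp(-cN^{1/16})\qquad\text{for }|z_m-z_s|\le3b\rho+\eta.\tag{A1}$$

Let $\sigma$ project on $z_m\ge z_s$, and let $f$ be a Lipschitz function supported in bands that have a barrier. In the eigenbasis of $h$, the elements of $[\sigma,f(h)]$ are those of $[\sigma,h]$ multiplied by difference quotients of $f$.

A nonzero element involves at least one eigenvector obeying Eq. (A1), and $[\sigma,h]$ acts only on the two sites adjacent to $z_s$. Since $\sigma|L\rangle=|L\rangle$,

$$\|(1-\sigma)f(h)|L\rangle\|\le CN\,\mathrm{Lip}(f)\,\delta_b.\tag{A2}$$

### 3. A weighted bound

Let $f_1$ and $f_2$ be the central first and second difference quotients of $f$ with step $\eta$. Because $X\pm iY$ shifts $Z$ by $\pm\eta$, we have exactly

$$[X,f(Z)]=-i\eta f_1Y+\tfrac12\eta^2f_2X.\tag{A3}$$

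The same shift property bounds $[X,f]$ and $[Y,f]$ by $C\eta\sup|f'|$. We claim that

$$\|\ell(Z)^{-1}Y\Pi\|\le C.\tag{A4}$$

This is trivial in the regular case. Otherwise write $X=w-h_s$, with $w=v(Z)-E_s$ and $h_s=h-E_s$. The Casimir relation gives

$$Y^2\le\eta+P_{E_s}(Z)+wh_s+h_sw,\qquad P_{E_s}\le C\ell^2.$$

For a unit vector $\xi=\Pi\xi$, put $\xi'=\ell^{-1}\xi$. Then $\|\xi'\|\le1/\rho$ and $\|h_s\xi'\|\le C\rho+C\eta\rho^{-2}\le C\rho$. Hence $\|Y\xi'\|\le C$. Since $\|[Y,\ell^{-1}]\|\le C\eta\rho^{-2}\le C$, Eq. (A4) follows.

### 4. Equation of motion

A *symbol* is an expression $G=\alpha_E(z)+y\beta_E(z)$ with $\alpha$ and $\beta$ holomorphic on $\Omega$, $|\alpha|\le C$ and $|\beta|\le C/\ell(\mathrm{Re}\,z)$. Its classical time derivative is

$$\dot G=-(P_E\beta'+\tfrac12P_E'\beta)-y\alpha'.$$

Define

$$\mathrm{Op}\,G=\sum_{E_n\in I}\chi(Z)\big[\alpha_{E_n}(Z)+\beta_{E_n}(Z)Y\big]\Pi_n.$$

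We show that

$$\|\mathrm{Op}\,G\|\le C,\qquad\|\mathcal D\,\mathrm{Op}\,G-\mathrm{Op}\,\dot G\|\le C\eta\rho^{-2}.\tag{A5}$$

For any differentiable operator function $R(E)$, summation by parts gives

$$\Big\|\sum_{E_n\in I}R(E_n)\Pi_n\Big\|\le\sup_I\|R(E)\Pi\|+\int_I\|R'(E)\Pi\|\,dE.\tag{A6}$$

By Cauchy's inequalities, each $z$-derivative of $\alpha$ or $\beta$ costs a factor $C/\rho$, and each $E$-derivative costs $C/\rho^2$. The band has length $O(\rho^2)$, so the integral in Eq. (A6) obeys the same bound as the supremum. Together with Eq. (A4), this proves the first claim.

For the second claim, Eq. (A3) gives

$$\mathcal D(\chi\alpha)=-(\chi\alpha)'Y+O(\eta\rho^{-2}).$$

Now put $f=\chi\beta$. On an eigenvector of energy $E$, the operator $X$ acts as $v(Z)-E$, and $Y^2$ acts as $P_E(Z)+\eta-[X,v(Z)]$. Equations (4) and (A3) therefore give, on that eigenvector,

$$\mathcal D(fY)=-P_Ef'-\tfrac12P_E'f+R,$$

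$$R=(f'-f_1)P_E-f_1\big(\eta-[X,v(Z)]\big)-\tfrac i2\eta\,(f_2XY+\Lambda fY).$$

We have $|f^{(l)}|\le C\rho^{-l}/\ell$ and $|P_E|\le C\ell^2$. Equation (A4) also gives $\|\ell^{-1}XY\Pi\|\le C$. Thus $\|R\Pi\|\le C\eta\rho^{-2}$, and the $E$-derivative is larger by at most $C\rho^{-2}$.

Applying Eq. (A6) bounds the sum of the remainders. The terms containing $\chi'$ are supported in the barrier and are negligible by Eq. (A1). This proves Eq. (A5).

## Appendix B: Proof of Eq. (12)

On each band take $G=y\beta$ with

$$\beta_E(z)=P_E(z)^{-1/2}\int_z^{z_+}[z'-\bar z(E)]\,P_E(z')^{-1/2}dz',$$

where $z_+$ is the upper turning point. Differentiation gives $\dot G=z-\bar z(E)$.

The substitution $z'=z_++s(z-z_+)$ cancels the square roots and shows that $\beta$ is holomorphic at $z_+$. The same holds at the lower turning point, because the complete integral vanishes by the definition of $\bar z$.

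Near the threshold, Eq. (8) gives on $\Omega$

$$\int|z'-z_s|\,|P_E|^{-1/2}|dz'|\le C,\qquad\int|P_E|^{-1/2}|dz'|\le C\ln(1/\rho).$$

It also gives $|\bar z-z_s|\le C/\ln(1/\rho)$. This remains true for complex $E$, since $\pm\mathcal E$ has a small argument there.

The integral in $\beta$ is therefore bounded, and $|\beta|\le C/\ell$ outside the discs around the turning points. The maximum principle extends the bound into the discs. In the regular case the bound follows from compactness. So $G$ is a symbol.

Cover $W$ by disjoint bands with $\kappa=2$, or by the single regular band, and put $A=\sum_I\mathrm{Op}\,G$. Choose a cutoff $0\le g_0\le1$ supported in $W$, with Lipschitz constant $O(N)$ and

$$\|(1-g_0(h))|L\rangle\|\le C\delta_N.$$

This is possible by Sec. III A. Put $\xi(s)=U(s)g_0(h)|L\rangle$.

In the threshold case, a band with $\rho^2\le N^{-1/2}$ has probability at most $C\sqrt N\rho^2$, by Eq. (11). A band with larger $\rho$ has probability at most $C/(N\rho^4)$, by Chebyshev's inequality. The square roots of these bounds form geometric series. Equation (A5) then gives $\|A\xi(s)\|\le C$, which is immediate in the regular case.

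On each band, $\mathrm{Op}\,\dot G=\chi(Z)[Z-\bar z(h)]\Pi$. Where there is a barrier, Eq. (A1) lets us replace $\chi$ by $\sigma$. After summing over these bands, Eq. (A2) lets us replace $\sigma$ by 1. The functions of $h$ involved have Lipschitz constants at most $CN(1+t)$, so both errors are negligible for $t\le\exp(N^{1/20})$.

Finally, $\sum_I\eta\rho^{-2}\le C\delta_N$. Hence

$$[Z-\bar z(h)]\xi(s)=(\mathcal DA)\xi(s)+O(\delta_N).$$

Multiply by $U(-s)$ and integrate over $s$. The first term on the right integrates to $[A(t)-A]g_0(h)|L\rangle=O(1)$. Removing $g_0$ costs $O(t\delta_N)$, which proves Eq. (12).

## Appendix C: Evolution along the separatrix

Here $\Lambda=2$, and $h$ and $U$ refer to $\Xi=0$. Fix $\varepsilon>0$. By Eq. (11), we can choose $R_0$ and an even smooth function $0\le g(x)\le1$, supported in $1/R_0<|x|<R_0$, such that $\|(1-g)|L\rangle\|\le\varepsilon$ for large $N$. Its two halves $g_\pm$ lie in bands with $\rho^2=1/(R_0\sqrt N)$.

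Choose $\tau_0$ so that $\tau(x)<0$ and $2\arctan e^{\tau(x)}\le\varepsilon$ on the support of $g$. Constants may now depend on $k$, $g$ and $\tau_0$. Put $\delta=N^{-1/2}\ln N$.

### 1. Propagation estimate

Let $f(x)$ be smooth and supported inside one of the two bands. For $0\le s\le t$ we claim that

$$\big\|[Z-z(s;h)]\,U(s)f|L\rangle\big\|+\big\|[Y-y(s;h)]\,U(s)f|L\rangle\big\|\le C\delta\,\|f\|_{C^4},\tag{C1}$$

where $y(s;E)=-\partial_sz(s;E)$.

Let $\tau_E(z)=\int_z^{z_+}P_E^{-1/2}dz'$ be the time of flight. Write $G_s=z(s+\tau_E;E)=\alpha+y\beta$, with

$$\alpha=\tfrac12[z(s+\tau_E)+z(s-\tau_E)],\qquad\beta=\frac{z(s+\tau_E)-z(s-\tau_E)}{2y(\tau_E)}.$$

Both functions are invariant under $\tau_E\to-\tau_E$ and under shifts by the period. They are therefore single valued around the turning points. Moreover $\partial_sG_s=\dot G_s$.

We check that $G_s$ is a symbol. For real arguments, $\tau_E$ is real between the turning points, and its imaginary part is $O(\sqrt c)$ beyond $\pm z_+$. In the forbidden region $b\rho\le z<z_i$,

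$$|\mathrm{Im}\,\tau_E|=\arccos(z/z_i)+o(1),$$

which stays below $\pi/2$ by a fixed amount.

Moving into $\Omega$ changes $\tau_E$ by $O(\sqrt c)$ and $\mathrm{Im}\,T$ by $O(c)$. Only pulses with bounded $n$ in Eq. (15) can come near a pole, since $s+|\mathrm{Re}\,\tau_E|\le C|T|$. For small $c$ all poles are avoided, and $z(s\pm\tau_E)$ is bounded. The bound $|\beta|\le C/\ell$ then follows as in Appendix B.

Differentiate $U(-s')\,\mathrm{Op}\,G_{s-s'}\,U(s')$ with respect to $s'$ and use Eq. (A5). This gives

$$U(-s)\chi(Z)Z\,\Pi\,U(s)=\mathrm{Op}\,G_s+O(\delta).\tag{C2}$$

To evaluate $\mathrm{Op}\,G_s$ on $f|L\rangle$, expand $\chi\alpha f$ and $\chi\beta f$ as Fourier integrals in $x$. The coefficients decay as $\|f\|_{C^4}(1+|\omega|)^{-4}$. Up to a phase, the vector $\xi_\omega=e^{i\omega x}|L\rangle$ is $|L\rangle$ evolved for the time $-2\omega/\sqrt N$. Integrating Eq. (4) gives

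$$\|Y\xi_\omega\|\le C(1+|\omega|)N^{-1/2},\qquad\|(1-Z)\xi_\omega\|\le C(1+\omega^2)/N.$$

We also have

$$|\chi\alpha(z)-\alpha(1)|\le C|1-z|,\qquad|\chi\beta|\le C(1+|1-z|/\rho),$$

and the same bounds hold for their $x$-derivatives. Since $\alpha_E(1)=z(s;E)+O(\mathcal E^2)$, integration over $\omega$ yields

$$\mathrm{Op}\,G_s\,f|L\rangle=z(s;h)f|L\rangle+O(N^{-1/2}\|f\|_{C^4}).$$

Equations (A1) and (A2) remove $\chi$ from Eq. (C2). This proves the estimate for $Z$. The same argument applied to $y(s+\tau_E;E)$ proves it for $Y$.

### 2. Effect of the tilt

Let $\Xi=2\vartheta/(k\pi N)$, so that $|\Xi|/\eta\le1/k$. The vector

$$\xi(s)=U(s)\exp\Big[-\frac{i\Xi}{\eta}\int_0^sz(s';h)\,ds'\Big]g|L\rangle$$

evolves under $h+\Xi z(s;h)$, whereas the true Hamiltonian is $h+\Xi Z$. By Cauchy's inequalities, the function multiplying $|L\rangle$ after $U(s)$ has $C^4$ norm $O(\ln^4N)$.

Duhamel's formula and Eq. (C1) show that the true evolution of $g|L\rangle$ differs from $\xi(t)$ by $O(N^{-1/2}\ln^6N)$. By Eq. (17), the final state is therefore, up to a global phase,

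$$\Psi=e^{-i\vartheta}\psi^++\psi^-+O(\varepsilon)+o(1),\qquad\psi^\pm=U(t)g_\pm|L\rangle.\tag{C3}$$

The constant in $O(\varepsilon)$ is absolute.

## Appendix D: Fringes in the counting statistics

### 1. Local plane waves

Put $B=z(t;h)$. We use the identity

$$e^{i\omega Z}-e^{i\omega B}=i\int_0^\omega e^{i(\omega-\omega')Z}(Z-B)e^{i\omega'B}d\omega'.$$

The vector $e^{i\omega'B}\psi^\pm$ has the form covered by Eq. (C1), with $C^4$ norm $O((1+|\omega'|)^4)$. Fourier integration gives, for any smooth $f$ with fixed compact support,

$$\|[f(Z)-f(B)]\psi^\pm\|\le C\delta\,\|f\|_{C^7}.\tag{D1}$$

By Eq. (17) and Cauchy's inequalities, $x\mapsto z(t;E)$ is smoothly invertible on each band, uniformly in $N$. Its image lies in a fixed compact interval $J\subset(0,1)$. Extend the two inverses to smooth functions $f_\pm$, with $\pm f_\pm\ge c$ on a slightly larger interval $J'\subset(0,1)$. Since $f_\pm(B)\psi^\pm=\sqrt N(h-1)\psi^\pm$, Eq. (D1) gives

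$$\big[h-1-N^{-1/2}f_\pm(Z)\big]\psi^\pm=O(\ln N/N).\tag{D2}$$

Multiply $\psi^\pm$ by a smooth cutoff in $Z$ that equals 1 on $J$ and is supported inside $J'$. This changes $\psi^\pm$ by $O(\delta)$. It preserves Eq. (D2), because the commutator with $h$ is $O(\eta)$.

Define $p_m^\pm\in(0,\pi)$ on $J'$ by

$$\cos p_m^\pm=\frac{z_m^2-1-N^{-1/2}f_\pm(z_m)}{\sqrt{1-z_m^2}},$$

so that $\sin p^\pm_m=z_m+O(N^{-1/2})$. Omitting the superscripts, we have in the $\ell^2$ norm

$$\psi_{m+1}+\psi_{m-1}=2\cos p_m\,\psi_m+O(\ln N/N),\qquad\psi_{m-1}=e^{-ip_m}\psi_m+O(\delta).\tag{D3}$$

The first relation is Eq. (D2) written out using Eq. (3).

For the second, note that $X=Z^2-h$. Because $\tau(x)<0$, we also have $y(t;h)=-B\sqrt{1-B^2}+O(N^{-1/2})$ on both bands. Equations (C1) and (D1) then give

$$(X+iY)\psi=\big(Z^2-1-iZ\sqrt{1-Z^2}\big)\psi+O(\delta).$$

The left side has components $2j_{m-1}\psi_{m-1}$, which proves the second relation.

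Put $S_m=\sum_{m'<m}p_{m'}$ and define the envelope

$$A_m=e^{-iS_m}\,\frac{e^{ip_m}\psi_m-\psi_{m-1}}{2i\sin p_m}.$$

Since $p_{m+1}-p_m=O(\eta)$, Eq. (D3) yields

$$\|\psi^\pm-e^{iS^\pm}A^\pm\|\le C\delta,\qquad\|A^\pm_{m+1}-A^\pm_m\|\le C\ln N/N.\tag{D4}$$

### 2. Equality of the two envelopes

Let $D_m=|A_m^+|^2-|A_m^-|^2$. Equation (D4) gives $\sum_m|D_{m+1}-D_m|\le C\ln N/N$.

The functions $g(x)$ and $\tau(x)$ are even, as is the limiting Gaussian law of $x$. Equations (11), (17), (D1) and (D4) therefore give

$$\Big|\sum_mD_mf(z_m)\Big|\le CN^{-1/8}\|f\|_{C^7}.$$

Smooth $D$ over a width $w=\ln^{-2}N$ in $z$. By the first bound, this changes $D$ by $O(w\ln N)$ in $\ell^1$. By the second bound and duality, the smoothed sequence has $\ell^1$ norm $O(N^{-1/8}w^{-7})$. Hence

$$\sum_m\big(|A_m^+|-|A_m^-|\big)^2\le\sum_m|D_m|\to0.\tag{D5}$$

### 3. Distribution of the measured phase

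Divide $J'$ into blocks whose lengths are of order $N_b=N/\ln^3N$ sites. By Eq. (D4) and the discrete Poincaré inequality, replacing $A^\pm$ by its block averages $\bar A^\pm$ costs $O(\ln^{-2}N)$ in norm. Define

$$\varphi_N=S_m^+-S_m^-+\arg\bar A^+-\arg\bar A^-,\qquad m=N/2-n,$$

and set $\varphi_N=0$ outside $J'$. Equations (C3)–(D5) give

$$\sum_m\Big||\Psi_m|^2-2|\bar A^+|^2\big[1+\cos(\varphi_N-\vartheta)\big]\Big|\le O(\varepsilon)+o(1).\tag{D6}$$

Within a block, the increments of $\varphi_N$ are $\Delta_m=p_m^+-p_m^-$. They have a fixed sign and are comparable to $N^{-1/2}$, and their total variation is $O(N^{-1/2})$.

For a fixed integer $l\ne0$, write

$$e^{il\varphi_m}=\frac{e^{il\varphi_{m+1}}-e^{il\varphi_m}}{e^{il\Delta_m}-1}$$

and sum by parts. The sum over a block is $O(\sqrt N)=o(N_b)$. Thus $\varphi_N$ is asymptotically uniform modulo $2\pi$ on every block. Since $\sum_m2|\bar A^+|^2=1+O(\varepsilon)+o(1)$, Eq. (D6) gives the law (18) up to an error $O(\varepsilon)+o(1)$.

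A counting error of at most $\Delta n=o(\sqrt N)$ changes $\varphi_N$ by $o(1)$, unless it crosses a block boundary. By Eq. (D6), such a crossing has probability $O(\Delta n/N_b)+O(\varepsilon)+o(1)$.

All estimates are uniform in $|\vartheta|\le\pi$. Finally, let $\varepsilon\to0$ slowly enough with $N$ that the $o(1)$ terms still vanish and $\tau_0=o(\ln N)$. This proves Result 2. ∎
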